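\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\intercal}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Compressive Spectral Clustering Without an Eigengap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressive spectral clustering replaces the first $k$ eigenvectors of a graph Laplacian by a few filtered random signals. Its norm conservation theorem needs a filter that separates $\lambda_k$ from $\lambda_{k+1}$, controls only the distances above a resolution parameter, and assumes that the local coherences are known. We prove a norm conservation theorem that holds on every graph with $N$ nodes. Given a cut-off $\lambda$ and a width $w$, we filter $d=O(\delta^{-2}\log n)$ signals with polynomials of order $O(\sqrt{\lambda+w}\,w^{-1}\log(N/w))$. The resulting features reproduce, within a factor $1\pm\delta$, \emph{all} distances between $n$ given nodes in the exact spectral embedding of a matrix within $2w$ of the Laplacian. The number of matrix-vector products does not depend on $k$, the eigengap or the coherences. If fewer than $d$ eigenvalues lie within $w$ of the cut-off, we recover the original conclusion for the Laplacian itself, with an order that is logarithmic rather than polynomial in the inverse eigengap. A lower bound for all adaptive algorithms on symmetric matrices matches our number of products up to a constant, both logarithms included.
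\end{abstract}

\section{Introduction}

Spectral clustering (SC) splits the $N$ nodes of a weighted graph into $k$ classes. In the version of \citet{NJW}, each node is described by its row in the matrix $U_k$ of the first $k$ eigenvectors of the Laplacian $L$. The rows are rescaled to unit length and passed to $k$-means, whose objective depends only on their pairwise distances. For large $k$, even storing $U_k$ is expensive.

Compressive spectral clustering (CSC), due to \citet*{CSC}, estimates the distances between $n$ sampled nodes from $O(\log n)$ random signals filtered by a polynomial in $L$. It rests on their general norm conservation theorem, recalled in Sec.~\ref{sec:csc}, which has three limitations. The polynomial must drop from about $1$ to about $0$ between $\lambda_k$ and $\lambda_{k+1}$, although consecutive eigenvalues of a large graph can be arbitrarily close. Small distances are not approximated. Finally, the theorem normalises the rows by the exact row norms of $U_k$, which the algorithm does not know.

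\subsection{Related work}

Filtered random signals were used as spectral features by \citet{RM} and \citet{ICASSP}. Later analyses of CSC go from distances to clustering quality. \citet{PD} treat the stochastic block model. \citet{MLV} bound the loss in the square root of the $k$-means cost by $O(k/\sqrt d)$ for $d$ signals, plus a term for the error of the filter. \citet{Mac} recovers balanced clusters with $O(\epsilon^{-2}\log k)$ signals when $\lambda_{k+1}$ is bounded below and the clusters have conductance $O(\epsilon/\log(N/\epsilon))$. All these results need the filter to separate $\lambda_k$ from $\lambda_{k+1}$.

Two kinds of gap-free results are known. Block Krylov iteration returns a nearly optimal $k$-dimensional subspace \citep{MM}, and \citet{DMMW} approximate the leverage scores of such a nearby subspace. These methods work with at least $k$ vectors. Principal component projection \citep{FMMS,AZL} has a cost independent of $k$, but it applies a soft filter, which is not close to a projector when eigenvalues lie in its transition band. To our knowledge, no earlier method obtains the geometry of a true nearby eigenspace, without a gap, from a number of products independent of $k$.

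On the side of lower bounds, \citet{SER} prove that computing $k$ extreme eigenvectors takes order $k\log N/\sqrt{\mathrm{gap}}$ products; see also \citet{Zhang}. \citet{Chewi} use rotational invariance to reduce adaptive algorithms to Krylov methods, an approach developed further by \citet{DEM}. These works do not cover the estimation of distances, for which no eigenvector has to be returned.

\subsection{Contribution: norm conservation on every graph}

Without a gap, $U_k$ is not a stable function of $L$. We therefore ask, as is usual in numerical analysis, for the exact answer on a nearby matrix. Our method has two ingredients.

The first is a rounding theorem. If a soft filter has enough eigenvalues in the middle of its transition, then some orthogonal projector has the same quadratic form, up to a \emph{relative} error, on all the vectors we need. This projector is never computed. The second is a test that either finds enough directions in the transition band, or finds the whole band, which can then be diagonalised. Together they give:
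\begin{itemize}
\item a norm conservation theorem with no hypothesis on the spectrum or the coherences, and no resolution parameter (Theorem~\ref{thm:main});
\item the conclusion of \citet{CSC} for computable features, where the order of the filter depends on the $d$-th closest eigenvalue to the cut-off and only logarithmically on the closest (Corollary~\ref{cor:forward});
\item a matching lower bound on the number of matrix-vector products (Theorem~\ref{thm:lower}).
\end{itemize}

\section{Background}

\subsection{Graph filtering}

Consider a graph with $N$ nodes, edge set $\mathcal E$, adjacency matrix $W$ and positive diagonal degree matrix $D$. Its normalised Laplacian is $L=I-D^{-1/2}WD^{-1/2}$. Except in Corollary~\ref{cor:solver}, we use only that $L$ is symmetric with eigenvalues $0\le\lambda_1\le\dots\le\lambda_N\le2$. Filtering a signal $x$ by a polynomial $h$ of order $p$ means computing $h(L)x$, which takes $p$ products with $L$. Arithmetic is exact throughout.

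\textbf{Notation.} For a symmetric matrix $M$, we write $\Pi_{\le a}(M)$, $\Pi_{>a}(M)$, and so on, for its spectral projectors. All projectors are orthogonal. The symbol $\norm\cdot$ is the Euclidean or operator norm, $s_j$ is the $j$-th largest singular value, and $\mathbf e_i$ is the Dirac at node $i$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Spectral clustering and its compressive version}\label{sec:csc}

For a matrix $X$ with $N$ rows, define
\[
f_i(X):=\frac{X^\T\mathbf e_i}{\norm{X^\T\mathbf e_i}},\qquad D_{ij}(X):=\norm{f_i(X)-f_j(X)},
\]
with $f_i(X):=0$ for a null row. These distances depend only on $XX^\T$. The SC distances are $D_{ij}:=D_{ij}(U_k)=D_{ij}(U_kU_k^\T)$, and the local coherences are $v_k(i):=\norm{U_k^\T\mathbf e_i}$.

Let $R\in\R^{N\times d}$ have independent $\mathcal N(0,1/d)$ entries. Let $\tilde h$ be a polynomial with errors $e_1=\max_{l\le k}|\tilde h(\lambda_l)-1|$ and $e_2=\max_{l>k}|\tilde h(\lambda_l)|$. Let $\tilde D_{ij}$ be the distances between the rows of $\tilde h(L)R$ after row $i$ has been divided by $v_k(i)$. Theorem~4.1 of \citet{CSC} assumes that $\delta\le1$, $D_{\min}\le\sqrt2$, $d>16(2+\beta)\log n/(\delta^2-\delta^3/3)$ and
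\begin{equation}\label{eq:old}
\sqrt{|e_1^2-e_2^2|}+\frac{\sqrt2\,e_2}{D_{\min}\min_iv_k(i)}\le\frac\delta{2+\delta}.
\end{equation}
It concludes that, with probability at least $1-2n^{-\beta}$, all pairs among the $n$ sampled nodes satisfy
\begin{equation}\label{eq:oldconcl}
|\tilde D_{ij}-D_{ij}|\le\delta D_{ij}\ \text{ if }D_{ij}\ge D_{\min},\qquad
\tilde D_{ij}<(1+\delta)D_{\min}\ \text{ otherwise}.
\end{equation}
Condition~\eqref{eq:old} forces $e_1,e_2\le1/3$. If $|\tilde h|\le2$ on $[0,2]$ and $\lambda_{k+1}\le1$, Bernstein's inequality then gives
\begin{equation}\label{eq:oldorder}
p\ge c\,\frac{\sqrt{\lambda_{k+1}}}{\lambda_{k+1}-\lambda_k}.
\end{equation}

\section{Principles of gap-free CSC}

We do not compare the filter with the ideal one. We compare it with a projector chosen to resemble it, in three steps.

1) Row normalisation respects relative errors, so it suffices to compare quadratic forms on planes (Sec.~\ref{sec:norm}).

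2) A soft filter can be rounded to a projector with a small relative error (Sec.~\ref{sec:round}).

3) When the transition band holds too few eigenvalues for this rounding, it can be computed explicitly (Sec.~\ref{sec:probe}).

All proofs are in the appendix.

\subsection{Normalising the rows}\label{sec:norm}

\begin{lemma}\label{lem:norm}
Let $X,Y$ have $N$ rows and let $\kappa\ge1$. If $\kappa^{-1}\norm{Y^\T z}^2\le\norm{X^\T z}^2\le\kappa\norm{Y^\T z}^2$ for all $z\in\mathrm{span}(\mathbf e_i,\mathbf e_j)$, then $\kappa^{-1}D_{ij}(Y)\le D_{ij}(X)\le\kappa D_{ij}(Y)$.
\end{lemma}

Neither the lengths of the two rows nor their distance enter this bound.

\subsection{Rounding a soft filter to a projector}\label{sec:round}

\begin{theorem}[Rounding]\label{thm:round}
There is an absolute constant $C$ with the following property. Let $A$ be symmetric, with $0\preceq A\preceq I/2$ and $r:=\lfloor\tr A\rfloor\ge C$. There is a random projector $P$, of rank $r$ with probability at least $1-e^{-r/C}$, such that $\E P\preceq2A$ and, for every vector $z$ and every $q\in[2,r/C]$,
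\[
|z^\T Pz-z^\T Az|\le C\sqrt{q/r}\;z^\T Az
\]
with probability at least $1-2e^{-q}$.
\end{theorem}

When $A$ is a multiple of $I$, this is the lemma of \citet{JL}. In general we project on the span of $r$ Gaussian vectors with covariance $A(I-A)^{-1}$. This choice inverts the approximate formula for the mean of a sketched projector found in \citet{DLLM} and \citet{DR}. We give a direct proof of the relative concentration bound that we need.

\subsection{Probing the transition band}\label{sec:probe}

The next procedure is the randomised range finder of \citet{HMT}, with a test added. Its inputs are a symmetric matrix $0\preceq B\preceq I$ and a threshold $t>0$.

\textbf{The procedure $\mathrm{Probe}(B,t)$.} Draw a standard Gaussian matrix $G\in\R^{N\times4d}$.
\begin{itemize}
\item If $s_d(BG)\ge t$, answer \emph{crowded}, and return the matrix $Q$ of the first $d$ left singular vectors of $BG$.
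\item Otherwise answer \emph{thin}. Let $Q_0$ hold the first $d-1$ left singular vectors, and set $\hat B=Q_0Q_0^\T BQ_0Q_0^\T$. Choose $\theta\in[1/4,3/4]$ at distance at least $1/(4d)$ from the spectrum of $\hat B$, which is possible because $\rank\hat B<d$. Return an orthonormal basis $Q$ of the range of $\Pi_{>\theta}(\hat B)$.
\end{itemize}
This takes at most $5d$ products with $B$.

\begin{lemma}\label{lem:probe}
Let $16\le d\le N$. With probability at least $1-2e^{-d/8}$, the following holds. If the answer is crowded, then $\norm{\Pi Q}\le N\norm{\Pi B}/t$ for every projector $\Pi$. If it is thin, then $\norm{QQ^\T-\Pi_{>\theta}(B)}\le10N^2t$.
\end{lemma}

\section{Gap-free CSC in practice}

\subsection{The algorithm}

We use standard smoothed step functions. Put $\vartheta(x):=\arccos(1-x)$.

\begin{lemma}\label{lem:filter}
For $\omega,\zeta\in\,]0,1]$ there are polynomials $h_\mu$, $\mu\in[0,2]$, of order $O(\omega^{-1}\log(2/(\omega\zeta)))$, with the following properties for $x\in[0,2]$. The value $h_\mu(x)$ is continuous and non-decreasing in $\mu$, with $h_0=0$ and $h_2=1$. Moreover $|h_\mu(x)-\mathbf 1_{x\le\mu}|\le\zeta$ whenever $|\vartheta(x)-\vartheta(\mu)|\ge\omega$.
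\end{lemma}

Set $h_\mu=0$ for $\mu<0$ and $h_\mu=1$ for $\mu>2$. Given a cut-off $\lambda$, a width $w$ and a tolerance $\eta$, we take
\[
\tau=(\eta/N)^{C_1},\qquad\zeta=\tau^4,\qquad\omega=\frac w{8\sqrt{\lambda+w}},\qquad h=h_\lambda,\qquad b=h_{\lambda+w/2}-h_{\lambda-w/2},
\]
where $C_1$ is a large absolute constant. Both $h$ and $b$ map $[0,2]$ to $[0,1]$. Since $\vartheta'(x)\ge(2x)^{-1/2}$, we have
\begin{equation}\label{eq:filters}
\begin{aligned}
|h(x)-\mathbf 1_{x\le\lambda}|&\le\tau^4&&\text{if }|x-\lambda|\ge w/4,\\
b(x)&\ge1-2\tau^4&&\text{if }|x-\lambda|\le w/4,\\
b(x)&\le\tau^4&&\text{if }|x-\lambda|\ge w.
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
\caption{Gap-free compressive spectral features}\label{alg}
\textbf{Input:} $L$, $\lambda$, $w$, $\eta$, $d$. If $N<d$, read $L$ and return the exact features.
\begin{enumerate}
\item Run $\mathrm{Probe}(b(L),\tau^2)$. Let $Q$ be its output and $S=QQ^\T$.
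\item Let $Z=I/\sqrt2$ if the answer is crowded, and $Z=\Pi_{\le\lambda}(Q^\T LQ)$ if it is thin. Define, without forming it,
\[
H=(I-S)\,h(L)\,(I-S)+QZQ^\T.
\]
\item If the answer was thin, run $\mathrm{Probe}(H,\tau)$. If this answer is also thin, let $X$ be its output.
\item In all other cases, let $X=HR$, where $R\in\R^{N\times d}$ has independent $\mathcal N(0,1/d)$ entries.
\item Return the normalised rows $f_i(X)$.
\end{enumerate}
\end{algorithm}

Alg.~\ref{alg} replaces the feature computation of CSC. Step~3 detects the case where the low-pass space is small enough to be written down.

\subsection{Non-ideal filtering without an eigengap}

We call $]\lambda-w,\lambda+w[$ the \emph{window}, and write $\Pi_-:=\Pi_{\le\lambda-w}(L)$ and $\Pi_+:=\Pi_{\ge\lambda+w}(L)$.

\begin{theorem}[Gap-free norm conservation theorem]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $L$ be any symmetric matrix with spectrum in $[0,2]$, and $\Omega$ any set of $n\ge2$ nodes. Let $\lambda\in[0,2]$, $0<\eta\le w\le1$, $\delta\in\,]0,1]$, $\beta>0$ and
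\[
d\ge C_0(2+\beta)\,\delta^{-2}\log n.
\]
Alg.~\ref{alg} returns features of dimension at most $d$ after $O(dp)$ products with $L$, where
\[
p=O\Big(\frac{\sqrt{\lambda+w}}w\,\log\frac N\eta\Big).
\]
With probability at least $1-n^{-\beta}$, there is a symmetric matrix $L'$ whose ideal low-pass filter $P=\Pi_{\le\lambda}(L')$ satisfies
\begin{equation}\label{eq:main}
(1-\delta)D_{ij}(P)\le D_{ij}(X)\le(1+\delta)D_{ij}(P)\qquad\text{for all }i,j\in\Omega,
\end{equation}
and such that:
\begin{itemize}
\item[(a)] $\norm{L'-L}\le2w$, $\norm{(I-P)\Pi_-}\le\eta$ and $\norm{P\Pi_+}\le\eta$;
\item[(b)] $\norm{L'-L}\le\eta$ if the window contains fewer than $d$ eigenvalues of $L$, counted with multiplicity.
\end{itemize}
\end{theorem}

\textbf{Consequences of Theorem~\ref{thm:main}.} The numbers $D_{ij}(P)$ are the exact SC distances of $L'$ with $\rank P$ eigenvectors. By (a), up to an error $\eta$, the range of $P$ contains every eigenvector of $L$ below the window and is orthogonal to every eigenvector above it. The $k$-means cost of a class $\mathcal C$ is $\frac1{2|\mathcal C|}\sum_{i,j\in\mathcal C}D_{ij}^2$. Since \eqref{eq:main} has no resolution parameter, the cost of \emph{every} partition of $\Omega$ is preserved within a factor $(1\pm\delta)^2$.

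If the cut-off lies in a gap, however small, part (b) gives a statement about $L$ itself.

\begin{corollary}\label{cor:forward}
Suppose that $\lambda_k+\gamma\le\lambda\le\lambda_{k+1}-\gamma$ with $\gamma>0$, that the window contains fewer than $d$ eigenvalues, and that $d\ge4C_0(2+\beta)\delta^{-2}\log n$. Let $0<v\le\min_{i\in\Omega}v_k(i)$ and $D_{\min}\in\,]0,\sqrt2]$, and take $\eta=\min(w,\delta\gamma vD_{\min}/12)$. Then \eqref{eq:oldconcl} holds for $\tilde D_{ij}=D_{ij}(X)$ and all $i,j\in\Omega$, with probability at least $1-n^{-\beta}$. The order of the filters is
\[
p=O\Big(\frac{\sqrt{\lambda+w}}w\,\log\frac{2N}{w\,\delta\,\gamma\,v\,D_{\min}}\Big).
\]
\end{corollary}

The choice $w=\gamma$ is always allowed. But $w$ may be as large as the distance from $\lambda$ to its $d$-th closest eigenvalue, and then, in contrast with \eqref{eq:oldorder}, the eigengap appears only inside the logarithm.

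\textbf{Important remark.} The matrix $L'$ need not be a graph Laplacian. It may depend on $\Omega$ and on the probes, but not on $R$. The set $\Omega$ may be the random sample of CSC, or the set of all nodes.

\subsection{Choosing the cut-off from $k$}\label{sec:count}

Like the theorem of \citet{CSC}, Theorem~\ref{thm:main} takes the position of the filter as given. If only $k$ is known, we use an eigencount \citep{DPS}, as CSC does. Take $\omega=w/16$, for which \eqref{eq:filters} holds at every cut-off. Draw an independent copy $R'$ of $R$. Let $\lambda$ be the smallest $\mu\in[0,2]$ with $\norm{h_\mu(L)R'}_F^2\ge k$, or $\lambda=2$ if there is none. The same $dp$ products serve for all $\mu$.

\begin{proposition}\label{prop:count}
Let $d,k\le N$ and choose $\lambda$ as above. With probability at least $1-2n^{-\beta}$, the conclusions of Theorem~\ref{thm:main} hold with $p=O(w^{-1}\log(N/\eta))$, and
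\[
|\rank P-k|\le\delta\sqrt k+5d.
\]
\end{proposition}

Thus $\rank P=(1+o(1))k$ in the regime $k\gg d$ for which CSC is designed. Proposition~\ref{prop:exact} shows that some error on the rank is unavoidable.

\subsection{Complexity considerations}

Alg.~\ref{alg} costs $O(dp\,\#\mathcal E+Nd^2)$ operations. For a small cut-off one wants a relative width $w=\epsilon\lambda$, and then $p$ grows like $\lambda^{-1/2}$. As in \citet{FMMS}, filtering a resolvent removes this factor.

\begin{corollary}\label{cor:solver}
Let $L$ be the normalised Laplacian of a graph, let $\lambda,\epsilon\in\,]0,1]$, and let $\Omega,\delta,\beta,d$ be as in Theorem~\ref{thm:main}. In time
\[
O\big(d\,\epsilon^{-1}\,\#\mathcal E\,\log^{C}(N/(\epsilon\lambda))+Nd^2\big)
\]
one can compute features that, with probability at least $1-n^{-\beta}-1/N$, satisfy \eqref{eq:main} with $P=\Pi_{\le\lambda}(L')$ for a symmetric $L'$ such that $\norm{L'-L}\le2\epsilon\lambda$.
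\end{corollary}

\section{Lower bounds}

In this section an algorithm is any randomised procedure that sees a symmetric matrix $L$, with spectrum in $[0,2]$, only through $T$ adaptively chosen products. Its computations are free.

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c,C$ with the following property. Let $\lambda\le1$, $0<w\le\lambda/30$ and $0<\delta\le c$. Let $\Omega$ be a set of $n\ge2$ nodes with $(\log N/(\delta w))^C\le n\le N$. Then there is a $k$ for which the following holds. Suppose that, whenever
\begin{equation}\label{eq:promise}
\lambda_k\le\lambda-w,\qquad\lambda_{k+1}\ge\lambda+w,\qquad\min_iv_k(i)\ge N^{-20},
\end{equation}
an algorithm returns all the $D_{ij}$, $i,j\in\Omega$, within an additive error $\delta$, with probability at least $2/3$. Then
\[
T\ge c\,\frac{\log n}{\delta^2}\cdot\frac{\sqrt\lambda}w\,\log N.
\]
\end{theorem}

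Corollary~\ref{cor:forward}, with $\gamma=w$, $D_{\min}=1$ and accuracy $\delta/2$, solves this problem with the same number of products up to a constant. In this range of parameters, the bound $O(dp)$ of Theorem~\ref{thm:main} is therefore optimal for $\eta=N^{-25}$, even when the window is empty.

It is natural to ask whether one can also have $\rank P=k$ exactly, given only $k$. This is impossible at a compressive cost.

\begin{proposition}\label{prop:exact}
Let $k\ge C$ and $N\ge2k$. Suppose that, for every $L$, an algorithm returns with probability at least $2/3$ a number within $1/2$ of $D_{12}(P)$, where $P$ projects on the first $k$ eigenvectors of some symmetric $L'$ with $\norm{L'-L}\le10^{-3}$. Then $T\ge ck$.
\end{proposition}

\section{Conclusion}

On every graph, $O(\delta^{-2}\log n)$ filtered signals reproduce all the SC distances between $n$ nodes for a matrix close to the Laplacian. The number of products is optimal among methods that treat $L$ as a black-box symmetric matrix. Our hard instances are not graph Laplacians, and a method that reads the edges can be faster, as Corollary~\ref{cor:solver} illustrates. We have not optimised the constants or the term $5d$ in Proposition~\ref{prop:count}, and we have not revisited the interpolation step of CSC.

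\appendix

\section{Standard facts}

\textbf{(F1)} \citep{DK}. For symmetric $M,M'$ and $a<a'$, we have $\norm{\Pi_{\le a}(M)\Pi_{\ge a'}(M')}\le\norm{M-M'}/(a'-a)$. Hence, if $\theta$ is at distance at least $\gamma$ from the spectrum of $M$, then $\norm{\Pi_{\le\theta}(M)-\Pi_{\le\theta}(M')}\le\norm{M-M'}/\gamma$.

\textbf{(F2)} \citep{DK}. If two projectors satisfy $\norm{P-P'}\le1/2$, then $P'=OPO^\T$ for an orthogonal $O$ with $\norm{O-I}\le2\norm{P-P'}$.

\textbf{(F3)} \citep{Pisier}. Let $F$ be a function of a standard Gaussian vector. If $F$ is $1$-Lipschitz, each tail of $F-\E F$ beyond $t$ has probability at most $e^{-t^2/2}$. If $F$ is locally Lipschitz and $q\ge2$, then $\norm{F-\E F}_{L^q}\le C\sqrt q\,\big\|\norm{\nabla F}\big\|_{L^q}$.

\textbf{(F4)} \citep{Gordon}. Let $G\in\R^{m\times r}$ be standard Gaussian. Then $\E\norm G\le\sqrt m+\sqrt r$ and, for $m\ge r$, $\E s_r(G)\ge\sqrt m-\sqrt r$. For $A\succeq0$,
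\[
\E\min_{\norm u=1}\norm{A^{1/2}Gu}\ge\sqrt{\tr A-\norm A}-\sqrt{r\norm A}.
\]
The last bound is Gordon's min--max comparison of $y^\T Gu$ with $y^\T g+\norm A^{1/2}u^\T g'$, for $y$ in the image of the unit sphere by $A^{1/2}$, together with $\mathrm{Var}\norm{A^{1/2}g}\le\norm A$.

\textbf{(F5)} \citep{LM}. If $\norm M\le1$ and $R$ has $d$ columns with independent $\mathcal N(0,1/d)$ entries, then $\big|\norm{MR}_F^2-\norm M_F^2\big|\le2\norm M_F\sqrt{q/d}+2q/d$ with probability at least $1-2e^{-q}$.

\textbf{(F6)} \citep[Sec.~5.1]{BE}. A polynomial $\Phi$ of order $m$ satisfies $\max|\Phi'|\le2m^2\ell^{-1}\max|\Phi|$ on an interval of length $\ell$ (Markov). A trigonometric polynomial of order $m$ that is bounded by $1$ outside a subset of $[-\pi,\pi[$ of measure $\sigma\le\pi/2$ is bounded by $e^{4m\sigma}$ everywhere (Remez).

\section{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
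The map $M:Y^\T z\mapsto X^\T z$ is a well-defined linear bijection between the spans of rows $i,j$ of $Y$ and of $X$. Its condition number is at most $\kappa$. If these spans have dimension at most one, the two distances are equal. Otherwise $u\mapsto Mu/\norm{Mu}$ maps a unit circle to a unit circle with speed $|\det M|/\norm{Mu}^2\le\kappa$. The angle $\phi$ between the two rows thus becomes an angle $\phi'\le\min(\kappa\phi,\pi)$. The chord $2\sin(\phi/2)$ is increasing and concave on $[0,\pi]$, so $D_{ij}(X)\le\kappa D_{ij}(Y)$. Exchanging $X$ and $Y$ gives the other bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Let $V$ hold the $d$ leading eigenvectors of $B$. By (F3) and (F4), with probability at least $1-2e^{-d/8}$ we have $\norm G\le N$ and $s_d(V^\T G)\ge\sqrt d/2\ge1$.

If the answer is crowded, then $Q=BGM$ for a matrix $M$ with $\norm M\le1/t$, which gives the claim.

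If it is thin, then $t>s_d(V^\T BG)\ge s_d(B)\,s_d(V^\T G)\ge s_d(B)$. So $B_\perp:=B(I-VV^\T)$ has norm at most $t$. We have $BV=(BG-B_\perp G)(V^\T G)^+$ and $\norm{(I-Q_0Q_0^\T)BG}<t$. Hence $\norm{(I-Q_0Q_0^\T)B}\le(N+2)t$ and $\norm{B-\hat B}\le2(N+2)t$. Apply (F1) with $\gamma=1/(4d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Let $\mathcal T_\ell$ be the Chebyshev polynomial and $\mathcal K(\phi)=\mathcal T_\ell(1+\cos\phi-\cos\omega)^2$. This is an even, non-negative trigonometric polynomial of order $2\ell$. It is at most $1$ for $\omega\le|\phi|\le\pi$. For $|\phi|\le\omega/2$ we have $\cos\phi-\cos\omega\ge\omega^2/3$, so $\mathcal K(\phi)\ge\frac14(1+\omega/2)^{2\ell}$. For some $\ell=O(\omega^{-1}\log(2/(\omega\zeta)))$, at most a fraction $\zeta$ of the mass of $\mathcal K$ therefore lies outside $[-\omega,\omega]$. Define
\[
h_\mu(1-\cos\phi)=\int_{-\vartheta(\mu)}^{\vartheta(\mu)}\mathcal K(\phi-u)\,du\Big/\int_{-\pi}^\pi\mathcal K(u)\,du.
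\]
The right side is an even trigonometric polynomial, hence a polynomial in $1-\cos\phi$. The stated properties follow from this formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}}

\begin{proof}
Take $A=\mathrm{diag}(a_l)$. Put $\sigma_l=a_l/(1-a_l)\in[a_l,2a_l]$ and $\Sigma=\mathrm{diag}(\sigma_l)\preceq I$. Let $G$ have independent rows $g_l\sim\mathcal N(0,I_r/r)$, and set
\[
Y=\Sigma^{1/2}G,\qquad M=Y^\T Y=\sum_l\sigma_lg_lg_l^\T,\qquad M_l=M-\sigma_lg_lg_l^\T.
\]
Apply (F4) to $A$ with its $l$-th entry set to zero. The square root of the least eigenvalue of $\sum_{j\ne l}a_jg_jg_j^\T$ has mean at least $\sqrt{1-1/r}-1/\sqrt2\ge1/4$. By (F3), for each $l$,
\begin{equation}\label{eq:good}
M\succeq M_l\succeq I/25\quad\text{with probability at least }1-e^{-cr}.
\end{equation}
Let $\psi(x)=1/\max(|x|,1/5)$ and $\Psi=\psi(M^{1/2})$, so that $\norm\Psi\le5$. If $M\succeq I/25$, put $P=Y\Psi^2Y^\T=YM^{-1}Y^\T$, a projector of rank $r$. Otherwise put $P=0$. In both cases $P\preceq Y\Psi^2Y^\T$.

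\textbf{Concentration.} A Lipschitz scalar function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Since $\Psi$ is a diagonal block of $\psi\left(\begin{smallmatrix}0&Y\\Y^\T&0\end{smallmatrix}\right)$, the map $G\mapsto\Psi$ is $C$-Lipschitz in that norm. For a unit vector $y$, the function $F_y=\norm{\Psi G^\T y}$ thus has gradient of norm at most $C(1+\norm{G^\T y})$, and $\E F_y\le5$. The entries of $G$ have variance $1/r$, and $\norm{G^\T y}$ has bounded $L^q$ norm for $q\le r$. So (F3) gives $\norm{F_y-\E F_y}_{L^q}\le C\sqrt{q/r}$ for $2\le q\le r$. By Markov's inequality,
\begin{equation}\label{eq:conc}
|F_y^2-\E F_y^2|\le C\sqrt{q/r}\quad\text{with probability at least }1-e^{-q}.
\end{equation}

\textbf{The mean.} Changing the sign of one row of $G$ leaves $\Psi$ unchanged. Hence $\E[G\Psi^2G^\T]$ is diagonal, with entries $\kappa_l=\E[g_l^\T\Psi^2g_l]$. Let $\theta=\E\tr\Psi^2/r\in[0,25]$, and fix $l$. With suitable absolute constants, each of the following events has probability at least $0.9$:
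\begin{itemize}
\item $g_l^\T\Psi^2g_l=\kappa_l+O(r^{-1/2})$, by \eqref{eq:conc};
\item $\tr\Psi^2/r=\theta+O(r^{-1/2})$, by (F3), since $\tr\Psi^2/r$ is $C$-Lipschitz in $G$;
\item $M_l\succeq I/25$ and $\xi:=g_l^\T M_l^{-1}g_l=\tr M_l^{-1}/r+O(r^{-1/2})$, by \eqref{eq:good} and Chebyshev's inequality, since $g_l$ is independent of $M_l$.
\end{itemize}
Consider an outcome in all three events. There $\Psi^2=M^{-1}$. The matrix $M_l^{-1}-M^{-1}$ has rank at most one and norm at most $25$, so $\xi=\theta+O(r^{-1/2})$. The Sherman--Morrison formula gives $g_l^\T M^{-1}g_l=\xi/(1+\sigma_l\xi)$. This yields a relation between deterministic numbers, uniform in $l$:
\begin{equation}\label{eq:kappa}
\kappa_l=\frac\theta{1+\sigma_l\theta}+O(r^{-1/2}).
\end{equation}
Next, $0\preceq M\Psi^2\preceq I$, with $M\Psi^2=I$ on the event \eqref{eq:good}. So $\sum_l\sigma_l\kappa_l=\E\tr(M\Psi^2)=r+O(1)$. Let $\phi(x)=\sum_l\sigma_lx/(1+\sigma_lx)$. Since $\sum_l\sigma_l\le2(r+1)$, \eqref{eq:kappa} gives $\phi(\theta)=r+O(\sqrt r)$. On the other hand $\phi(1)=\tr A$, and $\phi'\ge r/26^2$ on $[0,25]$. Thus $\theta=1+O(r^{-1/2})$, and \eqref{eq:kappa} becomes $\sigma_l\kappa_l=a_l(1+O(r^{-1/2}))$.

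It follows that $\E[Y\Psi^2Y^\T]=\mathrm{diag}(\sigma_l\kappa_l)$ lies between $(1-Cr^{-1/2})A$ and $(1+Cr^{-1/2})A$. In particular $\E P\preceq2A$. Finally, $z^\T Y\Psi^2Y^\T z=\norm{\Sigma^{1/2}z}^2F_y^2$, where $y$ is the direction of $\Sigma^{1/2}z$, and $\norm{\Sigma^{1/2}z}^2\le2z^\T Az$. The tail bound follows from \eqref{eq:good} and \eqref{eq:conc}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
We may assume $N\ge d$, so that $N$ is large and $\delta\ge N^{-1/2}$. A product with $H$ takes one filtering, so the cost follows from Lemma~\ref{lem:filter}. Note that $0\preceq H\preceq I$.

We write $x\lesssim y$ if $x\le N^Cy$ for an absolute $C$ that does not depend on $C_1$. By taking $C_1$ large, each of the finitely many quantities below that is $\lesssim\tau$ is at most $\eta^2/N^2$. Put
\[
\varepsilon=\delta/20,\qquad q=(2+\beta)\log n+5,\qquad A=H^2.
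\]
By taking $C_0$ large, $\sqrt{q/d}$ is an arbitrarily small multiple of $\varepsilon$. We condition on the probes, and assume that they satisfy Lemma~\ref{lem:probe}. This fails with probability at most $4e^{-d/8}$.

\textbf{Test vectors.} For each pair $i\ne j$ in $\Omega$, choose a basis $z_1,z_2$ of $\mathrm{span}(\mathbf e_i,\mathbf e_j)$ with $z_1^\T Az_2=0$ and $z_a^\T Az_a\in\{0,1\}$. Call $z_1$, $z_2$ and $z_1+z_2$ test vectors. There are at most $2n^2$ of them. Say that $M\succeq0$ \emph{passes} if
\[
|z^\T(M-A)z|\le\varepsilon\,z^\T Az
\]
for all test vectors $z$. The same bound then holds on each of the planes with $3\varepsilon$ in place of $\varepsilon$. Indeed, a basis vector with $z_a^\T Az_a=0$ is in the kernels of both $A$ and $M$. If there is no such vector, the diagonal entries of $M-A$ in this basis are at most $\varepsilon$ in absolute value, and the off-diagonal entry at most $2\varepsilon$.

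If $X=HR$, then by (F5) the matrix $XX^\T$ passes, except with probability $4n^2e^{-q}$. The total failure probability is below $n^{-\beta}$. If a projector $P$ also passes, Lemma~\ref{lem:norm} with $\kappa=(1+3\varepsilon)/(1-3\varepsilon)\le1+\delta$ gives \eqref{eq:main}. It remains to construct $P$ and $L'$.

\textbf{The first probe is crowded.} By \eqref{eq:filters} and Lemma~\ref{lem:probe}, $\norm{(\Pi_-+\Pi_+)Q}\lesssim\tau^2$. This norm is less than $1$ and $Q$ has $d$ columns, so the window contains at least $d$ eigenvalues and (b) is vacuous. Also $\norm{(H-h(L))\Pi_\pm}\le3\norm{S\Pi_\pm}$, so
\begin{equation}\label{eq:leak}
\tr(\Pi_+A)+\tr(\Pi_-(I-A))\lesssim\tau^2.
\end{equation}
The matrix $A$ has the eigenvalue $1/2$ with multiplicity at least $d$. Split $\R^N$ into orthogonal invariant subspaces $E_0\oplus E_1$, with $A\preceq I/2$ on $E_0$ and $A\succeq I/2$ on $E_1$, giving each at least $\lfloor d/2\rfloor$ copies of this eigenvalue. Then $A_0=A|_{E_0}$ and $A_1=(I-A)|_{E_1}$ lie between $0$ and $I/2$, and the integer parts of their traces are at least $d/5$. Theorem~\ref{thm:round} gives random projectors $P_0$ on $E_0$ and $P_1$ on $E_1$. Put
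\[
P=P_0\oplus(I-P_1).
\]
Since $A_1\preceq A|_{E_1}$, each vector $z=y_0+y_1$, with $y_a\in E_a$, satisfies
\[
|z^\T(P-A)z|\le\varepsilon(y_0^\T A_0y_0+y_1^\T A_1y_1)\le\varepsilon\,z^\T Az
\]
with probability at least $1-4e^{-q}$. Thus, with probability at least $0.9$, $P$ passes and $|\rank P-\tr A|\le1$.

Moreover $\E P\preceq2A$, because $I\preceq2A$ on $E_1$. In the same way $\E(I-P)\preceq2(I-A)$. By \eqref{eq:leak} and Markov's inequality, $\norm{P\Pi_+}_F^2+\norm{(I-P)\Pi_-}_F^2\lesssim\tau^2$ with probability at least $1/2$. We fix a realisation of $P$ with all these properties.

Let $L_-=(\lambda I-L)\Pi_-$ and $L_+=(L-\lambda I)\Pi_+$. Both lie between $0$ and $2I$, and $\norm{L-(\lambda I-L_-+L_+)}\le w$. Define
\begin{equation}\label{eq:Lprime}
L'=\lambda I-PL_-P+(I-P)(L_++\tau I)(I-P).
\end{equation}
Then $\Pi_{\le\lambda}(L')=P$ and
\begin{equation}\label{eq:back}
\norm{L'-L}\le w+\tau+4\norm{(I-P)\Pi_-}+4\norm{P\Pi_+}.
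\end{equation}
This proves (a).

\textbf{The first probe is thin.} The projector $\Pi_0=\Pi_{>\theta}(b(L))$ commutes with $L$. By \eqref{eq:filters}, its range contains all eigenvectors with eigenvalue within $w/4$ of $\lambda$. Lemma~\ref{lem:probe} and (F2) give an orthogonal $O$ with $S=O\Pi_0O^\T$ and $\norm{O-I}\lesssim\tau^2$. The matrix
\[
L_*=O(I-\Pi_0)LO^\T+SLS
\]
is block diagonal with respect to $S$, and $\norm{L_*-L}\lesssim\tau^2$. Its ideal low-pass filter is
\[
P_*=\Pi_{\le\lambda}(L_*)=O(I-\Pi_0)\Pi_{\le\lambda}(L)O^\T+QZQ^\T.
\]
By \eqref{eq:filters}, $\norm{(I-\Pi_0)(\Pi_{\le\lambda}(L)-h(L))}\le\tau^4$. Therefore $\norm{H-P_*}\lesssim\tau^2$.

It now suffices to find a projector $P$ that satisfies \eqref{eq:main} and $\norm{P-P_*}\lesssim\tau$. Indeed, conjugating $L_*$ by the rotation of (F2) then gives $L'$ with $\Pi_{\le\lambda}(L')=P$ and $\norm{L'-L}\le\eta^2\le\eta w$. This proves (b), and (a) follows from (F1). There are two cases.

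\emph{The second probe is thin.} Take $P=XX^\T$, for which \eqref{eq:main} is trivial. Lemma~\ref{lem:probe}, and (F1) applied to $P_*$ and $H$ with $\gamma=1/4$, give $\norm{P-P_*}\lesssim\tau$.

\emph{The second probe is crowded.} Its output $Q'$ satisfies $\norm{(I-P_*)Q'}\lesssim\tau$, so $r:=\rank P_*\ge d$. Let $V\in\R^{N\times r}$ hold the $r$ leading eigenvectors of $H$, and let $H_0=H(I-VV^\T)$. Then $\norm{H_0}$, $\norm{HV-V}$ and $\norm{VV^\T-P_*}$ are all $\lesssim\tau^2$. Draw $G\in\R^{N\times r}$ with independent $\mathcal N(0,1/r)$ entries, and let $P$ project on the range of
\[
Y=V+H_0G.
\]
With probability at least $0.9$ we have $\norm G\le N$. Then $\norm{Y-V}\lesssim\tau^2$, so $\norm{Y^\T Y-I}\lesssim\tau^2$ and $\norm{P-P_*}\lesssim\tau^2$. Up to relative errors $\lesssim\tau^2$, for every $z$, the number $z^\T Pz$ equals $\norm{Y^\T z}^2$ and the number $z^\T Az$ equals $\norm{V^\T z}^2+\norm{H_0z}^2$. For a fixed $z$ we have $Y^\T z=V^\T z+\norm{H_0z}\,g$ with $g\sim\mathcal N(0,I_r/r)$. Expanding the square gives
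\[
\norm{Y^\T z}^2=\big(\norm{V^\T z}^2+\norm{H_0z}^2\big)\big(1+O(\sqrt{q/r})\big)
\]
with probability at least $1-4e^{-q}$. By a union bound, some realisation of $P$ passes and is close to $P_*$.
\end{proof}

\section{Proofs of the consequences}

\begin{proof}[Proof of Corollary~\ref{cor:forward}]
Apply Theorem~\ref{thm:main} with accuracy $\delta/2$. By (b) and (F1), $\norm{P-U_kU_k^\T}\le\eta/\gamma$. For $i\in\Omega$, the normalised $i$-th rows of these two matrices differ by at most $2\eta/(\gamma v)$. Hence $|D_{ij}(P)-D_{ij}|\le\delta D_{\min}/3$. With \eqref{eq:main} this gives $|D_{ij}(X)-D_{ij}|\le\frac\delta2(D_{ij}+D_{\min})$, which implies \eqref{eq:oldconcl}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The functions $t(\mu)=\tr h_\mu(L)^2$ and $\hat t(\mu)=\norm{h_\mu(L)R'}_F^2$ are continuous and non-decreasing, and $t$ goes from $0$ to $N$. Choose $\mu_\pm$ with $t(\mu_\pm)=k\pm\delta\sqrt k$, omitting $\mu_+$ if this value exceeds $N$. By (F5), with $q$ as in Appendix~\ref{app:main}, we have $\hat t(\mu_-)<k<\hat t(\mu_+)$ with probability at least $1-n^{-\beta}$. Then $|t(\lambda)-k|\le\delta\sqrt k$.

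The matrix $H-h(L)$ has rank at most $2d$. So $H^2-h(L)^2$ has rank at most $4d$ and norm at most $1$, and $|\tr H^2-t(\lambda)|\le4d$. In every case of Appendix~\ref{app:main} we have $|\rank P-\tr H^2|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solver}]
Put $\eta=\epsilon^2\lambda/1000$. The matrix $D^{1/2}(L+\lambda I)D^{1/2}$ is diagonally dominant. With probability at least $1-1/N$, the solver of \citet{ST} provides a symmetric linear operator $M$ with
\[
(1-\eta)(L+\lambda I)^{-1}\preceq M\preceq(1+\eta)(L+\lambda I)^{-1},
\]
which is built and applied in time $O(\#\mathcal E\log^CN\log(1/\eta))$. Apply Theorem~\ref{thm:main} to $2I-\lambda M$, with cut-off $3/2$, width $\epsilon/12$ and tolerance $\eta$.

This matrix is within $\eta$ of $\phi(L)$, where $\phi(x)=2-\lambda/(x+\lambda)$ is increasing, $\phi(\lambda)=3/2$, and $|\phi((1\pm\epsilon)\lambda)-3/2|\ge\epsilon/6$. Let $\Pi_\pm$ be the projectors of $L$ for $w=\epsilon\lambda$. By (a) and (F1), both $\norm{P\Pi_+}$ and $\norm{(I-P)\Pi_-}$ are at most $\eta+12\eta/\epsilon$. Define $L'$ by \eqref{eq:Lprime} and conclude with \eqref{eq:back}.
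\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We hide an eigenspace of dimension about $\delta^{-2}\log n$ just below the cut-off. We show that it determines the distances, that the algorithm misses half of it, and that the missing half makes some distance unpredictable. The use of rotational invariance follows \citet{Chewi}, and that of a determinant to count the directions found is inspired by \citet{SER}.

\begin{proof}
Let $s=\lfloor10^{-3}\delta^{-2}\log n\rfloor$, and suppose that $T\ge1$ is below the claimed bound. For $C$ large, the numbers $T$, $s$, $1/\delta$ and $\log N$ are at most $n^{1/100}$, and $n$ exceeds any given constant. We say that an event is \emph{likely} if its probability tends to $1$ with $n$, uniformly in the other parameters. We construct a random $L$ for which \eqref{eq:promise} is likely and on which every deterministic algorithm is likely to fail. Averaging over the randomness of the algorithm then gives a contradiction.

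\textbf{The instance.} Let $m=\lceil4\log_2N\rceil$, $N_0=\lfloor N/(m+1)\rfloor$ and $x_0=\lambda-2w$. Let $\mathcal X$ consist of $16T^2+1$ equally spaced points, endpoints included, in each of $[w,\lambda-12w]$ and $[\lambda+2w,2-w]$. Let $\Lambda$ be a diagonal matrix of size $N_0$ with spectrum $\mathcal X\cup\{x_0\}$, where $x_0$ has multiplicity $s$ and each point of $\mathcal X$ has multiplicity at least $\sqrt N$. Put $M=O\Lambda O^\T$ with $O$ Haar orthogonal. Let $U\in\R^{N_0\times s}$ hold the columns of $O$ associated with $x_0$.

The matrix $L$ is block tridiagonal, with $m+1$ layers of $N_0$ nodes. Its diagonal blocks are $M,(\lambda+2w)I,\dots,(\lambda+2w)I$, and its off-diagonal blocks are $(w/2)I$. We pad it with zeros to size $N$. We label the nodes so that a subset $\Omega'\subset\Omega$ of size $\lfloor\sqrt n\rfloor$ lies in the last layer. A product with $L$ can be simulated by one product with $M$, so we let the algorithm query $M$. The off-diagonal part has norm at most $w$. By Weyl's inequality, the spectrum of $L$ lies in $[0,\lambda-w]\cup[\lambda+w,2]$. The number $k$ of eigenvalues in the first interval does not depend on $O$.

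\textbf{The last layer sees only $U$.} Each eigenpair $(x,u)$ of $M$ with $x<\lambda$ gives exactly one eigenvalue $x'<\lambda$ of $L$, with $|x'-x|\le w$. Its unit eigenvector is $(\psi_0u,\dots,\psi_mu)$, where
\[
\psi_{j-1}=-\Delta\psi_j-\psi_{j+1}\quad(1\le j\le m),\qquad\psi_{m+1}=0,\qquad\Delta=2(\lambda+2w-x')/w.
\]
Together with the padding coordinates, these vectors form $U_k$. Downward induction on $j$ gives $(\Delta-1)|\psi_j|\le|\psi_{j-1}|\le(\Delta+1)|\psi_j|$. For $x=x_0$ we have $6\le\Delta\le10$, so $|\psi_j|\ge11^{-m}/2$ for all $j\le m$. For $x\le\lambda-12w$ we have $\Delta\ge26$, so $|\psi_m|\le25^{-m}$.

An entry of $U$ has density at most $\sqrt{N_0}$, so it is likely that all rows of $U$ have norm at least $N^{-2}$. Then \eqref{eq:promise} holds. Moreover, identifying the last layer with $\{1,\dots,N_0\}$ and using $(11/25)^m\le N^{-4}$,
\begin{equation}\label{eq:layer}
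D_{ij}=D_{ij}(U)+O(N^{-2})\qquad(i,j\in\Omega').
\end{equation}

\textbf{The space explored by the algorithm.} We reveal $O$ progressively. At each moment it is known on a subspace $\hat K$, whose image $K=O\hat K$ contains all past queries and answers. Conditionally on the past, $O$ is a uniformly random isometry from $\hat K^\perp$ to $K^\perp$.

At step $t$, choose a unit vector $z\perp K$ such that the query $v_t$ lies in $K+\R z$. The vector $O^\T z$ is uniform on the sphere of $\hat K^\perp$. We generate it as the normalised projection on $\hat K^\perp$ of a fresh standard Gaussian vector $g_t$, and add $g_t$ to $\hat K$. Now $O^\T v_t$ is known. We add $\Lambda O^\T v_t$ to $\hat K$ and reveal its image under $O$, which is the answer $Mv_t$. Both operations preserve the conditional uniformity.

At the end, $\hat K$ is spanned by the $2T$ columns of a matrix $B$. Column $2t-1$ is $g_t$, and column $2t$ is $\Lambda$ times a combination of earlier columns. Thus
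\[
B=GE+\Lambda BJ,
\]
where $G=(g_1|\cdots|g_T)$ is standard Gaussian, $E$ is a $T\times2T$ selection matrix, and $J$ is strictly upper triangular. On the rows associated with an eigenvalue $x$, this reads $B_x=G_xE(I-xJ)^{-1}$. By (F3) and (F4), it is likely that
\begin{equation}\label{eq:blocks}
\norm{G_{x_0}}\le N^{1/20},\qquad s_T(G_x)\ge N^{1/5}\quad\text{for all }x\in\mathcal X.
\end{equation}

\textbf{Half of $U$ is missed.} Let $P_K$ project on $K$, and put $\ell=\lceil s/2\rceil$. We claim that, under \eqref{eq:blocks}, the matrix $U^\T P_KU$ has fewer than $\ell$ eigenvalues above $1/2$.

Otherwise there is $Z\in\R^{2T\times\ell}$ such that $BZ$ has orthonormal columns and $s_\ell(B_{x_0}Z)\ge2^{-1/2}$. Put $F(x)=E(I-xJ)^{-1}Z$. By \eqref{eq:blocks}, $\norm{F(x)}\le N^{-1/5}$ on $\mathcal X$, while $s_\ell(F(x_0))\ge N^{-1/10}$. Let $Y$ be an orthonormal basis of the range of $F(x_0)$. Since $\det(I-xJ)=1$,
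\[
\Phi(x):=\det\big(Y^\T F(x)\big)=\pm\det\begin{pmatrix}I-xJ&Z\\Y^\T E&0\end{pmatrix}
\]
is a polynomial of order at most $2T$, whatever the value of $\ell$. It satisfies $|\Phi(x_0)|\ge N^{-\ell/10}$, and $|\Phi|\le N^{-\ell/5}$ on $\mathcal X$.

By Markov's inequality in (F6), $|\Phi|\le\frac43N^{-\ell/5}$ on the two intervals that define $\mathcal X$. Substitute $x=1-(1-w)\cos\phi$. The gap $]\lambda-12w,\lambda+2w[$ corresponds to a set of angles of measure at most $40w/\sqrt\lambda<\pi/2$. The Remez inequality gives
\[
N^{\ell/10}\le\tfrac43\exp\big(320\,Tw/\sqrt\lambda\big).
\]
For $c$ small this contradicts the bound on $T$, and the claim is proved.

\textbf{What success would imply.} Let $u_i=\sqrt{N_0}\,U^\T\mathbf e_i$. Unconditionally, $U$ is a uniformly random frame. By the Johnson--Lindenstrauss lemma applied to $\mathbf e_i$ and $\mathbf e_i\pm\mathbf e_j$, it is likely that $\norm{u_i}^2/s-1$ and $u_i^\T u_j/s$ are $O(\sqrt{\log n/s})=O(\delta)$ for all $i\ne j$ in $\Omega'$. Then $1-D_{ij}(U)^2/2=u_i^\T u_j/s+O(\delta^2)$. By \eqref{eq:layer}, for $c$ small, a successful algorithm therefore yields numbers $y_{ij}$ with
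\begin{equation}\label{eq:success}
|u_i^\T u_j-y_{ij}|\le4\delta s\qquad(i\ne j\text{ in }\Omega').
\end{equation}

\textbf{Some distance is unpredictable.} Condition on everything generated during the $T$ steps, and assume \eqref{eq:blocks}. This fixes the $y_{ij}$, the vectors $a_i=\sqrt{N_0}\,U^\T P_K\mathbf e_i$, and $\Sigma=(I-U^\T P_KU)^{1/2}$. By the claim, at least $s/2$ eigenvalues of $\Sigma^2$ are at least $1/2$. Conditional uniformity lets us write
\[
(I-P_K)U=\Gamma_\perp(\Gamma_\perp^\T\Gamma_\perp)^{-1/2}\Sigma,\qquad\Gamma_\perp=(I-P_K)\Gamma,
\]
where $\Gamma\in\R^{N_0\times s}$ is standard Gaussian with rows $\gamma_i$. Since $\dim K\le2T$, at least half of the nodes of $\Omega'$ satisfy $\norm{P_K\mathbf e_i}^2\le4T/|\Omega'|$. Call them free. By (F3) and (F4), it is likely that $\norm{\Gamma_\perp^\T\Gamma_\perp/N_0-I}\le N^{-2/5}$, and that $\norm{P_K\Gamma}$ and all $\norm{\gamma_i}$, $i\in\Omega'$, are at most $n^{1/100}$. Every free node then satisfies $\norm{u_i-a_i-\Sigma\gamma_i}\le n^{-1/5}$. On the likely events above, \eqref{eq:success} thus implies
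\begin{equation}\label{eq:pair}
\big|(a_i+\Sigma\gamma_i)^\T(a_j+\Sigma\gamma_j)-y_{ij}\big|\le5\delta s\qquad\text{for all free }i\ne j.
\end{equation}

It remains to show that \eqref{eq:pair} is likely to fail. Fix a free pair. We have $\norm{\Sigma^2\gamma_j}\ge\sqrt s/4$ with probability at least $1/2$. By the symmetry $\gamma_j\mapsto-\gamma_j$, we have $\norm{\Sigma(a_j+\Sigma\gamma_j)}\ge\sqrt s/4$ with probability at least $1/4$. Given $\gamma_j$, this norm is the standard deviation of the Gaussian inner product in \eqref{eq:pair}. The pair therefore violates \eqref{eq:pair} with probability at least
\[
\tfrac14\,\mathbb P\big(|\mathcal N(0,1)|>20\delta\sqrt s\big)\ge n^{-1/4},
\]
because $(20\delta\sqrt s)^2/2\le\frac15\log n$. There are at least $\sqrt n/5$ disjoint free pairs, and their events are independent. So it is likely that one of them violates \eqref{eq:pair}.
\end{proof}

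\section{Proof of Proposition~\ref{prop:exact}}

\begin{proof}
Let $r_0=\lfloor k/200\rfloor$ and $N_1=k+r_0$. Let $G\in\R^{N_1\times r}$ be standard Gaussian, with $r\in\{r_0+1,r_0+2\}$. Take
\[
L=L_2\oplus\tfrac3{2N_1}GG^\T\oplus2I,
\]
where $L_2$ acts on nodes $1,2$, with eigenvalue $1/4$ on $(1,1)$ and $1/2$ on $(1,-1)$. The middle block has nullity $k-1$ or $k-2$. By (F3) and (F4), its other eigenvalues lie in $[1,2]$ with probability at least $0.99$. Thus $D_{12}=0$ in the first case and $D_{12}=\sqrt2$ in the second. In both cases $\lambda_{k+1}-\lambda_k\ge1/4$ and $v_k(1),v_k(2)\ge2^{-1/2}$, so (F1) gives $|D_{12}(P)-D_{12}|\le0.05$. The algorithm therefore identifies $r$ with probability at least $0.65$.

We may assume that $T\le r_0/2$ and that the queries to $GG^\T$ are orthonormal. After $t$ adaptive queries, the Schur complement of the queried block is a Wishart matrix with $r-t$ degrees of freedom, independent of the past. This is due to \citet{BHSW}; see \citet[Sec.~4]{Zhang} for the rectangular case. The next query reveals one column of this matrix. That column has the form $(\xi,\sqrt\xi\,g)$, with $\xi\sim\chi^2_{r-t}$ and $g$ an independent standard Gaussian vector.

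The transcript is thus a randomised function, the same for both values of $r$, of independent variables $\chi^2_r,\dots,\chi^2_{r-T+1}$. The Kullback--Leibler divergence between $\chi^2_a$ and $\chi^2_{a+1}$ is $O(1/a)$, since the second derivative of the log-gamma function at $a/2$ is $O(1/a)$. By Pinsker's inequality, the two transcripts are at total variation distance $O(\sqrt{T/k})$. This distance must be at least $0.3$, so $T\ge ck$.
\end{proof}

\end{document}
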